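\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Qpbar}{\overline{\Q}_p}
\newcommand{\rhobar}{\overline{\rho}}
\newcommand{\rbar}{\overline{r}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Local deformation rings and lifts of prescribed types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gee's theorem that, for $l\neq p$, the deformation rings of a mod $p$ representation of the absolute Galois group of an $l$-adic field have equidimensional and generically regular generic fibres. Through any point we write down a one-parameter family, all but finitely many of whose members are unobstructed. We then recover Gee's theorems on automorphic lifts of prescribed types, using only the easy part of the local result.
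\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{}
Given an automorphic mod $p$ Galois representation, one may choose a local lift at each of finitely many places, and look for an automorphic lift with the same behaviour on inertia. Level raising and level lowering are special cases. Gee \cite{Gee11} constructed such lifts, for Hilbert modular forms of parallel weight $2$ and for unitary groups, from the method of Khare and Wintenberger \cite{KW}, existing $R=T$ theorems, and one new local result. That result, Theorem 2.1.6 of \cite{Gee11}, is the main theorem that we reprove. It says that if $l\ne p$, the generic fibre of the framed deformation ring of a $d$-dimensional mod $p$ representation of the Galois group of an $l$-adic field, with any fixed type, is equidimensional of dimension $d^2$ and has a regular dense open subscheme. (The term used in \cite{Gee11} is ``formally smooth''. As explained in \cite{BP}, it must be read as ``regular''.)

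The difficulty is to show that the representations $V$ with $\Hom(V,V(1))=0$ are dense. Gee, following Kisin \cite{Kis08}, proves this on a moduli space of Weil--Deligne representations, and then compares that space with the deformation ring. Other proofs were given by Choi \cite{Choi} and by Barnet-Lamb, Gee, Geraghty and Taylor \cite[\S1.3]{BLGGT}, and general groups are treated in \cite{BG,BP,DHKM}. Helm's theorem that the whole ring is a reduced complete intersection \cite[Theorem 2.5]{Sho} is proved there with generic regularity as an input. The shortest earlier proof that we know, and the closest to ours, is that of \cite{BLGGT}. It breaks the Weil--Deligne representation into pieces adapted simultaneously to inertia, monodromy and Frobenius, and rescales Frobenius on each piece by a separate parameter.

In section \ref{local} we show that no such decomposition is needed. Let $\Phi$ and $N$ be the Frobenius and monodromy operators on $V$. We keep the action of inertia fixed and replace $\Phi$ by
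\[
(1+tz)\Phi,
\]
where $z$ commutes with inertia and agrees with a power $\Phi^k$ on the cokernel of $N$. Such a $z$ is obtained by averaging. The eigenvalues $\alpha$ of Frobenius on that cokernel become $\alpha+t\alpha^{k+1}$, and this alone forces $\Hom(V,V(1))$ to vanish for all but finitely many $t$. The only structure theory used is the Jordan form of the single matrix $N$. There are no moduli of Weil--Deligne representations, no Frobenius semisimplification, no classification of indecomposables and no $\mathfrak{sl}_2$-triples.

The idea of moving Frobenius while fixing inertia is due to Kisin and Gee, and that of doing so over a power series ring is taken from \cite{BLGGT}. Booher and Patrikis \cite{BP} also obtain a direction in which to move from a power of a modified Frobenius, by way of Jordan decomposition and the Jacobson--Morozov theorem. What we add is the formula above, and the observation that it suffices to control it on the cokernel of $N$.

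In sections \ref{hilbert} and \ref{unitary} we deduce the two lifting theorems, Corollary 3.1.7 and Theorem 5.1.5 of \cite{Gee11}. We follow the Khare--Wintenberger argument as Gee does, and we quote the same theorems of Kisin, Taylor and Guerberoff, which we do not claim to simplify. The saving here is that generic regularity is not needed at all: the whole of \cite[\S2]{Gee11} is replaced by Lemma \ref{easy}. We do not revisit the application of the first lifting theorem to Serre weights. For later extensions of that theorem, see \cite{Sno,EGPZ}.

\subsection{Notation}
Throughout, $E/\Q_p$ is a finite extension with ring of integers $\cO$ and residue field $\F$, large enough that the types under discussion are defined over it. We write $G_K$ for the absolute Galois group of a field $K$, and $I_K$ for its inertia subgroup when $K$ is local. The $p$-adic cyclotomic character is $\epsilon$, and $V(j)=V\otimes\epsilon^j$. Representations and cocycles are continuous, and $h^i$ denotes $\dim H^i$.

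\section{Local deformation rings}\label{local}
\subsection{}
Let $l\neq p$ be primes, and let $K/\Q_l$ be a finite extension whose residue field has $q$ elements. Fix a lift $\phi\in G_K$ of the arithmetic Frobenius, so that $G_K=I_K\rtimes\phi^{\widehat{\Z}}$ and $\epsilon(\phi)=q$. Fix also a surjection $t_p:I_K\to\Z_p$. Its kernel has pro-order prime to $p$, and $t_p(\phi g\phi^{-1})=q\,t_p(g)$.

Let $\rhobar:G_K\to\GL_d(\F)$ be a representation, let $R^\square$ be its universal framed deformation ring over $\cO$, and put $X=\Spec R^\square[1/p]$. Then $X$ is Jacobson. A closed point $x$ has residue field $E_x$ finite over $E$, and gives a lift $\rho_x:G_K\to\GL_d(\cO_{E_x})$ acting on $V_x=E_x^d$. Since $R^\square$ is catenary, an irreducible component of $X$ has the same dimension at each of its closed points.

We use three classical results.
\begin{itemize}
\item[(a)] (Grothendieck; see \cite[\S4.2]{Tate}.) Let $V$ be a representation of $G_K$ over a finite extension of $\Q_p$. There is a unique nilpotent $N\in\End V$ such that every $g$ in some open subgroup $J\subset I_K$ acts as $\exp(t_p(g)N)$. We have $gNg^{-1}=\epsilon(g)N$ for all $g\in G_K$.
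\item[(b)] (Tate; see \cite[Theorems 7.2.6, 7.3.1]{NSW}.) If $M$ is a representation of $G_K$ over $\F$, then $h^0(M)-h^1(M)+h^2(M)=0$ and $h^2(M)=h^0(M^*(1))$. By passage to the limit, the same holds over a finite extension of $\Q_p$. In particular
\[
\dim Z^1(G_K,M)=\dim M+h^2(M).
\]
\item[(c)] (Mazur \cite[\S1.6]{Maz}; see \cite[\S3]{Gee22} for framings.) The ring $R^\square$ is a quotient of a power series ring over $\cO$ in $\dim Z^1(G_K,\ad\rhobar)$ variables by an ideal with $h^2(\ad\rhobar)$ generators. If $p\nmid d$, the same holds for the quotient $R^{\square,\psi}$ classifying lifts of a fixed determinant $\psi$, with the trace zero matrices $\ad^0\rhobar$ in place of $\ad\rhobar$.
\end{itemize}

The \emph{type} of $V$ is the semisimplification of $V|_{I_K}$. It has open kernel, and is the restriction to $I_K$ of the Weil--Deligne representation of $V$. We begin with the easy part of the theorem, whose ingredients are standard (compare the proof of \cite[Theorem 2.5]{Sho}).

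\begin{lemma}\label{easy}
\begin{enumerate}
\item Every irreducible component of $\Spec R^\square$ has dimension at least $d^2+1$. If $p\nmid d$, every irreducible component of $\Spec R^{\square,\psi}$ has dimension at least $d^2$.
\item If one closed point of an irreducible closed subset of $X$ has type $\tau$, then they all do.
\end{enumerate}
\end{lemma}
\begin{proof}
By (b), the presentations in (c) have respectively $d^2$ and $d^2-1$ more variables than relations. Krull's height theorem gives (1).

For (2), write the subset as $\Spec A[1/p]$, where the domain $A$ is a quotient of $R^\square$, and let $\rho$ be the lift over $A$. The image under $\rho$ of $I_K\cap\ker\rhobar$ is pro-$p$, so on this subgroup $\rho$ factors through $t_p$. For $g$ in this subgroup, $\rho(g)$ is therefore conjugate to $\rho(g)^q$, and its eigenvalues are roots of unity. The subgroup has finite index, so the eigenvalues of $\rho(g)$ are roots of unity for every $g\in I_K$. Thus $\tr\rho(g)-\tr\tau(g)$ is an element of the domain $A[1/p]$ which is algebraic over $E$, and it is either zero or a unit. A type is determined by its trace, so (2) follows.
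\end{proof}

The closed points of type $\tau$ are therefore those of an open and closed subscheme $X^\tau\subset X$. This is the scheme $\Spec(R^\square[1/p])^\tau$ of \cite{Gee11}. Indeed, a representation of a finite group in characteristic zero has no non-trivial infinitesimal deformations, so fixing the type imposes no further equations.

In the next two lemmas, $V$ is a $d$-dimensional representation as in (a), and $\Phi$ is the action of $\phi$ on it. Thus $\Phi N=qN\Phi$, and each $N^jV$ is stable under $G_K$. Every $I_K$-endomorphism of $V$ commutes with $N$.

\begin{lemma}\label{eigen}
If $\Hom_{G_K}(V,V(1))\neq0$, then $\alpha=q^j\beta$ for some eigenvalues $\alpha,\beta$ of $\Phi$ on $V/NV$ and some $1\le j\le d$.
\end{lemma}
\begin{proof}
A non-zero map $M:V\to V(1)$ commutes with inertia, hence with $N$. Let $j$ be least such that $MV\not\subset N^jV$, so that $1\le j\le d$. Then $M$ induces a non-zero equivariant map
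\[
V/NV\longrightarrow (N^{j-1}V/N^jV)(1).
\]
The target is a quotient of $(V/NV)(j)$, by means of $N^{j-1}$. So $\phi$ has a common eigenvalue on $V/NV$ and $(V/NV)(j)$.
\end{proof}

\begin{lemma}\label{average}
For some $k\ge1$ there is a $z\in\End_{I_K}(V)$ which induces $\Phi^k$ on $V/NV$.
\end{lemma}
\begin{proof}
The subgroup $J$ acts trivially on $V/NV$, so $I_K$ acts there through a finite group, normalised by $\Phi$. Choose $k$ so that $\Phi^k$ centralises this finite group.

Take a Jordan basis $\{N^jv_i:0\le j<n_i\}$ for $N$, where $N^{n_i}v_i=0$. Define $u\in\End V$ by $u(N^jv_i)=N^j\Phi^kv_i$. Since $N^{n_i}\Phi^kv_i=q^{-kn_i}\Phi^kN^{n_i}v_i=0$, the map $u$ commutes with $N$, and it induces $\Phi^k$ on $V/NV$. It then commutes with $J$, so it has only finitely many conjugates under $I_K$. By the choice of $k$, each of them induces $\Phi^k$ on $V/NV$. Let $z$ be their average.
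\end{proof}

Let $U\subset X$ be the locus where $\Hom_{G_K}(V,V(1))=0$. It is open, being the locus where the linear equations $M\rho(g)=\epsilon(g)\rho(g)M$ in the entries of $M$ have rank $d^2$.

\begin{prop}\label{dense}
$U$ is dense in $X$.
\end{prop}
\begin{proof}
It suffices to show that every closed point $x$ is in the closure of $U$. Put $\cO'=\cO_{E_x}$, apply Lemma \ref{average} to $V=V_x$, and choose a power $c$ of $p$ such that $cz$ has entries in $\cO'$. Set
\[
\Phi_t=(1+tcz)\Phi\in\GL_d(\cO'[[t]]).
\]
As $z$ commutes with inertia, $\Phi_t$ and $\Phi$ act in the same way on $\rho_x(I_K)$ by conjugation. The group $\GL_d(\cO'[[t]])$ is profinite, so
\[
\rho_t(g\phi^m)=\rho_x(g)\Phi_t^m\qquad(g\in I_K,\ m\in\widehat{\Z})
\]
defines a representation of $G_K$. It is a lift of $\rhobar$ to the subring of $\cO'[[t]]$ of elements with residue in $\F$. We obtain a morphism $f:\Spec\cO'[[t]][1/p]\to X$ sending $t=0$ to $x$.

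Specialise $t$ to an element $a$ of the maximal ideal of $\cO'$. The action of inertia is unchanged, and hence so is $N$. The eigenvalues of $\Phi_a$ on $V/NV$ are the numbers $\alpha+ac\alpha^{k+1}$, where $\alpha$ runs over those of $\Phi$. By Lemma \ref{eigen}, $f(a)\in U$ unless $a$ satisfies one of the finitely many linear equations
\[
\alpha+ac\alpha^{k+1}=q^j(\beta+ac\beta^{k+1}),\qquad 1\le j\le d.
\]
None of these holds identically, since $\alpha=q^j\beta$ and $\alpha^{k+1}=q^j\beta^{k+1}$ would give $q^{jk}=1$. So $f^{-1}(U)$ is a non-empty open subset of an irreducible scheme. It is therefore dense, and $x=f(0)$ lies in the closure of $U$.
\end{proof}

We can now prove the main theorem. If $\End_{G_K}\rhobar=\F$, write $R$ for the universal (unframed) deformation ring of $\rhobar$.

\begin{thm}\label{main}
For every type $\tau$, the scheme $\Spec(R^\square[1/p])^\tau$ is equidimensional of dimension $d^2$ and has a regular dense open subscheme. If $\End_{G_K}\rhobar=\F$, then $\Spec(R[1/p])^\tau$ is equidimensional of dimension $1$ and has a regular dense open subscheme.
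\end{thm}
\begin{proof}
As $X^\tau$ is open and closed, we may ignore the type. Let $x$ be a closed point of $U$, given by a prime $\mathfrak p$ of $R^\square$. A tangent vector at $x$ is an $\cO$-algebra map $R^\square\to E_x[\eta]/(\eta^2)$ lifting $x$. It factors through the finite $\cO$-algebra $R^\square/\mathfrak p^2$, so it is continuous and gives a cocycle in $Z^1(G_K,\ad V_x)$. The cocycle determines the map, because the matrix entries of the universal lift generate $R^\square$ topologically. By Lemma \ref{easy}(1) and (b),
\[
d^2\le\dim\cO_{X,x}\le\dim T_xX\le d^2+\dim\Hom_{G_K}(V_x,V_x(1))=d^2.
\]
So $U$ is regular, of dimension $d^2$ at every closed point. The first assertion follows from Proposition \ref{dense}.

If $\End_{G_K}\rhobar=\F$, then $R^\square$ is a power series ring over $R$ in $d^2-1$ variables, which record the basis up to scalars. The irreducible components therefore correspond, with dimensions differing by $d^2-1$. Moreover $U$ is the preimage of the open subset of $\Spec R[1/p]$ defined by the same condition, and that subset is dense and regular by faithful flatness.
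\end{proof}

\begin{rem}
The same family gives the refinement in \cite{BLGGT}, that the closed points with $\Hom_{G_{K'}}(V_x,V_x(1))=0$ for all finite $K'/K$ are dense. The group $G_{K'}$ contains a power of $\phi$ and an open subgroup of $I_K$. So if this condition fails, the proof of Lemma \ref{eigen} gives $\alpha=\zeta q^j\beta$ for a root of unity $\zeta$. This excludes only countably many values of $a$, and the remaining ones are Zariski dense in $\Spec\cO'[[t]][1/p]$ by Weierstrass preparation.
\end{rem}

\section{Hilbert modular forms}\label{hilbert}
\subsection{}
Suppose that $p>2$. Let $F$ be totally real, let $S$ be a finite set of places including those above $p$ and $\infty$, and let $\Sigma$ consist of its finite places. Let $\rhobar:G_{F,S}\to\GL_2(\F)$ be modular, and absolutely irreducible on $G_{F(\zeta_p)}$. When $p=5$ and the projective image is $\PGL_2(\F_5)$, suppose that $[F(\zeta_5):F]\ne2$. Fix a lift $\psi=\chi\epsilon:G_{F,S}\to\cO^\times$ of $\det\rhobar$, with $\chi$ of finite order, and for each $v\in\Sigma$ a type $\tau_v$ with determinant $\chi|_{I_{F_v}}$.

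Let $R_v^{\square,\psi}$ classify lifts of $\rhobar|_{G_{F_v}}$ with determinant $\psi$. It has a reduced $p$-torsion free quotient $R_v^{\square,\psi,\tau_v}$ whose $\Qpbar$-points are the lifts of type $\tau_v$, required to be potentially Barsotti--Tate if $v|p$. For $v\nmid p$ this follows from Lemma \ref{easy}, which also shows that the components have dimension at least $4$. For $v|p$ it is proved in \cite{Kis08}, and the components have dimension $4+[F_v:\Q_p]$ by Theorem 3.3.8 of that paper.

Suppose that these rings are non-zero, and let $A_v$ be the quotient of $R_v^{\square,\psi,\tau_v}$ by a chosen minimal prime. The condition of factoring through $A_v$ is invariant under conjugation by matrices lifting the identity, because the universal such conjugate is defined over the domain $A_v[[y_1,\dots,y_4]]$. So there is a universal ring $R_F$ for the deformations of $\rhobar$ with determinant $\psi$ which factor through $A_v$ at each $v\in\Sigma$.

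\begin{prop}\label{dim}
$\dim R_F\ge1$.
\end{prop}
\begin{proof}
The representation $\rhobar$ is odd, and absolutely irreducible on $G_{F(\zeta_p)}$. Under these hypotheses, \cite[Proposition 4.1.5]{Kis07} says that the ring of deformations with determinant $\psi$, framed at $\Sigma$, has a presentation over $\widehat\otimes_{v\in\Sigma}R_v^{\square,\psi}$ with $r+|\Sigma|-1$ variables and $r+[F:\Q]$ relations, for some $r$. Change base to $\widehat\otimes_v A_v$, which has dimension at least $1+3|\Sigma|+[F:\Q]$. The result has dimension at least $4|\Sigma|$, and it is a power series ring over $R_F$ in $4|\Sigma|-1$ variables.
\end{proof}

For $v\in\Sigma$, choose a finite Galois extension $M_v/F_v$ such that $\rhobar$ and $\chi$ are trivial on $G_{M_v}$ and $\tau_v$ is trivial on $I_{M_v}$. Over any finite extension of $M_v$, a $\Qpbar$-point of $A_v$ is of one of two kinds.
\begin{itemize}
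\item If $v|p$, it is Barsotti--Tate, and either ordinary or non-ordinary.
\item If $v\nmid p$, it is unramified or an extension of $1$ by $\epsilon$. Indeed, if $N\ne0$ it is an extension of a character $\gamma$ by $\gamma\epsilon$. Then $\gamma^2=1$ and $\gamma$ is residually trivial, so $\gamma=1$.
\end{itemize}
Each of these four conditions is Zariski closed on the generic fibre \cite[Corollary 2.5.16 and \S2.6]{Kis09}. As $A_v$ is a domain, one of them holds at all its $\Qpbar$-points. Let $Z$ be the set of $v|p$ at which these points are ordinary, and $T$ the set of $v\nmid p$ at which they are not all unramified. Gee's hypothesis is the following.

\medskip\noindent
(ord) $\rhobar$ arises from a Hilbert modular form of parallel weight $2$ which is potentially ordinary at each place in $Z$ and is not special at any place above $p$.
\medskip

Let $L/F$ be a finite extension such that $\rhobar|_{G_L}$ is absolutely irreducible and $L_w\supset M_v$ whenever $w|v\in\Sigma$. Let $B_w$ be the reduced $p$-torsion free quotient of the lifting ring of $\rhobar|_{G_{L_w}}$ whose $\Qpbar$-points are the lifts with determinant $\epsilon$ which are:
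\begin{itemize}
\item Barsotti--Tate if $v|p$, and ordinary exactly when $v\in Z$;
\item extensions of $1$ by $\epsilon$ if $v\in T$;
\item unramified otherwise.
\end{itemize}
Let $R_L$ classify the deformations of $\rhobar|_{G_L}$ with determinant $\psi$, unramified outside $S$, which factor through every $B_w$. This ring involves only $Z$ and $T$, and not the types or the components. We quote the following from Kisin's work on modularity lifting.

\begin{thm}[Kisin]\label{kisin}
If \emph{(ord)} holds, then $L$ may be chosen totally real, and a tower of cyclic extensions of $F$, so that $R_L$ is finite over $\cO$ and all its $\Qpbar$-points are modular.
\end{thm}

The field $L$ and a modular point of $R_L$ are supplied by Corollary 3.1.6 and the base change arguments of \S3.5 of \cite{Kis09}. Finiteness and modularity are the output of the patching argument in Proposition 3.3.1 and Theorem 3.4.11 there, with \cite{Gee06} removing the restriction on the residue fields above $p$. See also \cite[\S\S3--4]{Sno}.

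\begin{thm}\label{hmf}
If \emph{(ord)} holds, then $R_F$ is a finite $\cO$-module of positive rank, and $\rhobar$ has a modular lift $\rho$ with determinant $\psi$, unramified outside $S$, such that $\rho|_{G_{F_v}}$ lies on $\Spec A_v$ for every $v\in\Sigma$. In particular, $\rho$ has type $\tau_v$ at each $v\in\Sigma$ and is potentially Barsotti--Tate above $p$.
\end{thm}
\begin{proof}
Take $L$ as in Theorem \ref{kisin}. The $\Qpbar$-points of the domain $A_v$ are Zariski dense, and they restrict to points of $B_w$. So restriction gives maps $B_w\to A_v$, and hence a map $R_L\to R_F$.

We show that this map is finite by the argument of \cite{KW}. Let $\mathfrak m$ be the maximal ideal of $R_L$, and let $\mathfrak p$ be a prime of $R_F$ containing $\mathfrak mR_F$. The deformation over $R_F/\mathfrak p$ is trivial on $G_L\cap\ker\rhobar$, so it has finite image. Its traces are then algebraic over $\F$ and finite in number, so they generate a finite $\F$-algebra. They also generate $R_F/\mathfrak p$ topologically \cite{Car94}, so this ring is finite. Thus $R_F/\mathfrak mR_F$ is Artinian, and $R_F$ is finite over $R_L$ by the topological Nakayama lemma.

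It follows that $R_F$ is finite over $\cO$. By Proposition \ref{dim} it has positive rank, so it has a $\Qpbar$-point $\rho$. The restriction $\rho|_{G_L}$ is irreducible and modular, so $\rho$ is modular by cyclic descent.
\end{proof}

\section{Unitary groups}\label{unitary}
\subsection{}
We keep $p$ as the coefficient prime; it is called $l$ in \cite[\S5]{Gee11}. Let $F=F^+F_0$, with $F^+$ totally real and $F_0$ imaginary quadratic. Let $n\ge1$, and suppose that $p>n$ is unramified in $F^+$ and split in $F_0$. Fix $\Qpbar\cong\mathbb C$. If $\pi$ is a regular algebraic, conjugate self-dual, cuspidal (RACSDC) automorphic representation of $\GL_n(\A_F)$, write $r(\pi)$ for its $p$-adic Galois representation. Weights, big subgroups and the group $\mathcal G_n$ are as in \cite{CHT}.

Let $\rhobar:G_F\to\GL_n(\F)$ be absolutely irreducible, and unramified above the primes which do not split in $F_0$. We assume:
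\begin{enumerate}
\item $\rhobar$ is the reduction of $r(\pi_0)$, for an RACSDC $\pi_0$ of weight $a$ and level prime to $p$. For each embedding $\sigma:F\to\mathbb C$, all entries of $a_\sigma$ or all entries of $a_{c\sigma}$ lie in $[0,p-1-n]$, where $c$ is complex conjugation.
\item The fixed field of $\ker\ad\rhobar$ does not contain $F(\zeta_p)$.
\item $\rhobar(G_{F(\zeta_p)})$ is big.
\end{enumerate}
Let $Y$ be a finite set of finite places of $F^+$, prime to $p$ and split in $F$. For each $v\in Y$, fix a place $\tilde v|v$ of $F$ and a type $\tau_v$ such that $\rhobar|_{G_{F_{\tilde v}}}$ has a characteristic zero lift of type $\tau_v$.

Extend $\rhobar$ to $\rbar:G_{F^+}\to\mathcal G_n(\F)$, with multiplier the reduction of $\chi=\epsilon^{1-n}\delta_{F/F^+}^\mu$. Here $\delta_{F/F^+}$ is the quadratic character and $\mu\in\Z/2\Z$. Let $T$ consist of $Y$, the places above $p$, and the places below those where $\rhobar$ ramifies. These all split in $F$, and we extend the choice of $\tilde v$ to $T$.

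For $v|p$, let $A_v$ be the Fontaine--Laffaille lifting ring at $\tilde v$. It has dimension $1+n^2+[F^+_v:\Q_p]n(n-1)/2$ by \cite[Corollary 2.4.3]{CHT}. For the other $v\in T$, let $\Spec A_v$ be an irreducible component, with its reduced structure, of the spectrum of the full lifting ring. We choose it to contain a lift of type $\tau_v$ if $v\in Y$, and to contain $r(\pi_0)|_{G_{F_{\tilde v}}}$ otherwise. By Lemma \ref{easy}, $\dim A_v\ge1+n^2$, and all the $\Qpbar$-points of $A_v$ have the same type. Choose a finite Galois extension $M_v/F_{\tilde v}$ on whose inertia group this type is trivial.

Let $R_F$ classify the deformations of $\rbar$ with multiplier $\chi$, unramified outside $T$ on $G_F$, which factor through every $A_v$. We quote the following $R=T$ theorem. It is \cite[Theorem 3.4]{Gue}, applied after the base change made in the proof of \cite[Theorem 5.2]{Tay}; the ring $R_L$ below is a quotient of the one considered there.

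\begin{thm}[Taylor, Guerberoff]\label{taylor}
We have $\mu\equiv n\pmod2$. There is a solvable totally real extension $L^+/F^+$, unramified above $p$, such that $L=L^+F$ has the following properties. The restriction $\rhobar|_{G_L}$ is absolutely irreducible, and $L_w\supset M_v$ for $w|\tilde v$ with $v\in T$, $v\nmid p$. Let $R_L$ classify the deformations of $\rbar|_{G_{L^+}}$ with multiplier $\chi$ which are Fontaine--Laffaille above $p$, in which inertia has characteristic polynomial $(X-1)^n$ at the other places above $T$, and which are unramified elsewhere. Then $R_L$ is finite over $\cO$, and its $\Qpbar$-points are automorphic of weight $a$ and level prime to $p$.
\end{thm}

\begin{thm}
There is an RACSDC representation $\pi$ of $\GL_n(\A_F)$, of weight $a$ and level prime to $p$, such that $r(\pi)$ lifts $\rhobar$ and has type $\tau_v$ at $\tilde v$ for every $v\in Y$. Away from the places above $Y$, $\pi$ is unramified wherever $\rhobar$ is.
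\end{thm}
\begin{proof}
By \cite[Corollary 2.3.5]{CHT},
\[
\dim R_F\ge1+\sum_{v\in T}(\dim A_v-n^2-1)-h^0(G_{F^+},\ad\rbar(1))-\sum_{v|\infty}\frac{n(n+\chi(c_v))}{2}.
\]
By bigness, the $G_{F(\zeta_p)}$-invariants of $\ad\rbar$ are the scalars. Since $\zeta_p\notin F$, the $h^0$ term vanishes. As $\mu\equiv n$, we have $\chi(c_v)=-1$, so the last sum is $[F^+:\Q]n(n-1)/2$. The first sum is at least this large, so $\dim R_F\ge1$.

Take $L$ as in Theorem \ref{taylor}. For $v\nmid p$ in $T$, elements of $I_{M_v}$ have characteristic polynomial $(X-1)^n$ at every $\Qpbar$-point of $A_v$, and hence over $A_v$. So restriction gives a map $R_L\to R_F$. The ring $R_F$ is topologically generated by traces \cite[Lemma 2.1.12]{CHT}, so this map is finite by the argument used for Theorem \ref{hmf}. Thus $R_F$ is finite over $\cO$ and has a $\Qpbar$-point $r$.

The restriction $r|_{G_L}$ is irreducible and automorphic of weight $a$. By solvable descent \cite[Lemma 1.4]{BLGHT}, $r|_{G_F}\cong r(\pi)$ for an RACSDC $\pi$ of weight $a$. This $\pi$ has level prime to $p$, because its base change to $L$ does and $L/F$ is unramified above $p$. The types are as required by the choice of the $A_v$. Finally, local-global compatibility \cite{Car12} shows that $\pi$ is unramified at each place prime to $p$ where $r(\pi)$ is unramified, and so at every place not above $T$.
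\end{proof}

\end{document}
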